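\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}[1]{{\cal C}(#1)}
\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\labelenumi}{\rm (\alph{enumi})}

\title{The chromatic number and the optimal colorings of the Kneser graph on chambers of $\PG(2n-1,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join two chambers of $\PG(2n-1,q)$ by an edge when they are opposite. The chromatic number of this graph is known to be $q^2+q$ for $n=2$. We prove that it is $q^n+q^{n-1}$ for all $n\ge3$ and all prime powers $q$, with the possible exception of $26$ pairs $(n,q)$. In particular the formula holds for every $n$ if $q\ge7$, and for every $q$ if $n\ge17$. For the pairs that we treat, we also determine all colorings with this number of colors.
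\end{abstract}

\section{Introduction}

A \emph{chamber} of a vector space $V$ of dimension $N$ over $\mathbb F_q$ is a chain $C$ of subspaces $0=C_0<C_1<\dots<C_N=V$. Chambers $C$ and $D$ are \emph{opposite} if $C_i\cap D_{N-i}=0$ for all $i$. Dimensions are vector space dimensions throughout, and a \emph{point} is a $1$-space. We take $N=2n$ and study the graph $\Gamma$ on the chambers in which adjacency is opposition. If $x$ is a point or a hyperplane, then the chambers whose $n$-space is incident with $x$ form an independent set $\C{x}$. It contains the proportion $1/(q^n+1)$ of all chambers, and by \cite{DMM} no independent set is larger. So $\chi(\Gamma)\ge q^n+1$. An upper bound comes from a known construction, see \cite{CGR,BBS,ADD}.

\begin{example}\label{standard}
Let $T<S$ be subspaces of dimensions $n-1$ and $n+1$. Split the $q+1$ subspaces strictly between them into two non-empty sets ${\cal U}_1$ and ${\cal U}_2$. Take all points $P$ with $P+T\in{\cal U}_1$ and all hyperplanes $H$ with $H\cap S\in{\cal U}_2$. We call this set of $q^n+q^{n-1}$ points and hyperplanes a \emph{standard set}. If an $n$-space $X$ contains none of its points, then $X\cap S\le U$ for some $U\in{\cal U}_2$. Then $(X+U)\cap S=U$, so $X$ lies in one of its hyperplanes. Thus the corresponding sets $\C{x}$ cover all chambers, and $\chi(\Gamma)\le q^n+q^{n-1}$.
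\end{example}

For $n=2$, Metsch \cite{Metsch} proved that this bound is sharp when $q\ge47$, and Heering and Metsch \cite{HM} removed the condition on $q$. For $n\ge3$ and $q$ large compared to $n$, the largest independent sets were shown in \cite{HLM} to be the sets $\C{x}$. Keeping only the $n$-space of each chamber maps $\Gamma$ homomorphically to the $q$-Kneser graph $qK_{2n:n}$. That graph has chromatic number $q^n+q^{n-1}$ for $n\le3$ \cite{CGR,BBS} and for $q\ge5$ \cite{Ihringer}, but this gives no lower bound for $\Gamma$. For related results when $N$ is odd see \cite{DMW,Heering,HMTW}.

Our theorem determines $\chi(\Gamma)$ without requiring $q$ to grow with $n$.

\begin{theorem}\label{main}
Let $n_0(q)=17,9,7,5$ for $q=2,3,4,5$ respectively, and $n_0(q)=3$ for $q\ge7$. For $n\ge n_0(q)$, the opposition graph $\Gamma$ on the chambers of $\PG(2n-1,q)$ has the following properties.
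\begin{enumerate}
\item The chromatic number of $\Gamma$ is $q^n+q^{n-1}$.
\item For every coloring of $\Gamma$ with $q^n+q^{n-1}$ colors, the colors can be identified with the members of a standard set in such a way that every chamber of color $x$ lies in $\C{x}$.
\end{enumerate}
\end{theorem}

Together with \cite{HM} this gives $\chi(\Gamma)$ for all $n\ge2$ and all $q$, except for the $26$ pairs with $q\le5$ and $3\le n<n_0(q)$. We expect the same value for these pairs, but our estimates do not prove it.

In \cite{Metsch,HM} one uses that the maximal independent sets other than the $\C{x}$ are small. This fails when $n$ is large compared to $q$. Then a chamber $D\notin\C{x}$ is opposite to only a small proportion of $\C{x}$, and exchanging these chambers for $D$ gives an independent set of almost the maximum cardinality. We show instead that every large independent set is almost contained in some $\C{x}$ (Section 3). A weighted count then shows that the few chambers outside $\C{x}$ are of no use in a coloring (Section 5). Section 2 provides the algebraic tools, and Section 4 treats coverings by sets $\C{x}$.

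\section{Functions on chambers}

In this section $V$ has any dimension $N\ge4$. We write $[i]=(q^i-1)/(q-1)$ and $p=1-q^{-1}-q^{-2}$. By Euler's pentagonal number theorem, $\prod_{i=1}^d(1-q^{-i})>p$ for all $d$.

Let $\mu$ be the uniform probability measure on the chambers. The mean $\bar f$ of a real function $f$, inner products and norms refer to $\mu$. We let $(Af)(D)$ be the average of $f$ over the chambers opposite to $D$. The irreducible constituents of the space of functions under $G=\GL(V)$ are labelled by the partitions of $N$. By a theorem of Springer, $A^2$ acts on the isotypic component of a partition as the scalar $q^{e-\binom N2}$, where $e$ is the sum of $j-i$ over the boxes $(i,j)$ of its diagram; see \cite[Theorem 9.2.2]{GP} and \cite{Brouwer,DMM}.

The partition $(N)$ gives the space $L_0$ of constants. The partition $(N-1,1)$ belongs to the non-trivial constituent $M$ of the permutation module on points, and we call its component $L_1$. Let $L_2$ be the sum of the other components. Among these, $e$ is largest for $(N-2,2)$. Hence $A$ preserves the orthogonal spaces $L_0,L_1,L_2$, and
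\begin{equation}\label{eigen}
\|Af\|=q^{-N/2}\|f\|\ \ (f\in L_1),\qquad \|Af\|\le q^{1-N}\|f\|\ \ (f\in L_2).
\end{equation}
We denote by $W(f)$ the squared norm of the projection of $f$ to $L_1$.

Points and hyperplanes will be called \emph{elements}. The orbits on chambers of the stabilizer $G_x$ of an element $x$ are the \emph{cells} $B_1,\dots,B_N$ of $x$. For a point $P$, the cell $B_j$ consists of the chambers $C$ with $P\le C_j$ and $P\not\le C_{j-1}$. It has measure $\pi_j=q^{j-1}/[N]$. The cells of a hyperplane are numbered dually. Since dualities preserve opposition, statements on elements need only be proved for points. Let $E_xf$ be obtained by averaging $f$ over each cell of $x$. The \emph{density} of a set $F$ in a cell $B$ is $\mu(F\cap B)/\mu(B)$.

\begin{lemma}\label{variance}
\begin{enumerate}
\item For every $f$ and every point $P$ we have $E_Pf-\bar f\in L_1$. Moreover, $\sum_P\|E_Pf-\bar f\|^2=\frac{[N]}{[N]-1}W(f)$.
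\item Let $B$ be a union of cells of $x$. If $u$ vanishes outside $B$ and $E_xu=0$, then $W(u)\le q'\mu(B)\|u\|^2$, where $q'=[N-1]/[N-2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The operator $E_P$ is the projection to the vectors fixed by $G_P$. By Frobenius reciprocity it vanishes on $L_2$ and has rank one on each copy of $M$. As $\sum_PE_P$ commutes with $G$, it acts on each copy as the scalar $[N]/\dim M$.

(b) Let $x$ be a point. The group $G_x$ has rank three on the other points, and the lines on $x$ form a system of imprimitivity. So under $G_x$ the module $M$ splits into three inequivalent absolutely irreducible modules $M_0,M_1,M_2$ of dimensions $1$, $q[N-2]$ and $(q-1)[N-1]\ge q[N-2]$.

Write $L_1=M\otimes R$ with $G$ acting trivially on the Euclidean space $R$. Let $\Phi$ be the positive semidefinite operator on $L_1$ with $\ip{h}{\Phi h}=\|h1_B\|^2$. It commutes with $G_x$, so it acts on $M_i\otimes R$ as $I\otimes\Phi_i$ with $\Phi_i$ positive semidefinite. As $G$ is transitive on chambers, the average of the $G$-conjugates of $\Phi$ is $\mu(B)I$. Conjugation does not change the partial trace over $M$, and therefore
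\[
\textstyle\sum_i(\dim M_i)\Phi_i=q[N-1]\mu(B)I.
\]
So the eigenvalues of $\Phi_1$ and $\Phi_2$ are at most $q'\mu(B)$. The projection $h$ of $u$ to $L_1$ satisfies $E_xh=0$, so it has no component in $M_0\otimes R$. Hence $\|h\|^2=\ip{u}{h1_B}\le\|u\|\sqrt{q'\mu(B)}\,\|h\|$.
\end{proof}

The next lemma bounds $W(1_F)$ for a set $F$ that is sparse in every cell. The idea of expanding moments in the characters of a space of matrices comes from work on expansion in Grassmann graphs and on spaces of linear maps, see \cite{DKKMS,EKL}. We need a version for chambers with small constants.

\begin{lemma}\label{levelone}
Let $F$ be a set of chambers of measure $\alpha>0$ that has density at most $\delta$ in every cell of every element. Then $w=W(1_F)/\alpha$ satisfies
\[
w\le\frac{2\delta}{1-q^{-N}}+\sqrt{q(q+1)\,\alpha\,(1/p-w)}.
\]
\end{lemma}
\begin{proof}
We may assume $w>0$. We work in the additive group of linear maps $\phi:\mathbb F_q^N\to V$ with its uniform measure. The invertible maps have measure $p_N>p$. Let $f$ be the characteristic function of the invertible maps that take the standard chamber into $F$. Its mean is $a=p_N\alpha$. The characters of the group are indexed by the tensors in $\mathbb F_q^N\otimes V^*$, where $u\otimes y$ gives a fixed non-trivial additive character of $\mathbb F_q$ evaluated at $y(\phi u)$. Let $g$ be the part of the Fourier expansion of $f$ that belongs to the tensors of rank one, and put $b=\|g\|^2$.

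Let $u$ and $y$ run through representatives of the points of $\mathbb F_q^N$ and $V^*$. Let $g_u$, $g_y$, $g_{u,y}$ be the parts of $g$ belonging to $u\otimes V^*$, $\mathbb F_q^N\otimes y$ and $\mathbb F_q(u\otimes y)$. Each of these three families is an orthogonal decomposition of $g$. The functions $a+g_u$, $a+g_y$, $a+g_{u,y}$ are the conditional expectations of $f$ given $\phi u$, $y\phi$ and $y(\phi u)$.

Suppose that the last non-zero coordinate of $u$ is the $j$-th, which holds for $q^{j-1}$ of the vectors $u$. If $\phi u=v\ne0$, then $a+g_u(\phi)$ is $p_N/(1-q^{-N})$ times the density of $F$ in the $j$-th cell of $\langle v\rangle$. Over all points these densities have mean $\alpha$, and $\|g_u\|^2$ is at least $p_N^2$ times their variance. Summing over $u$ and using Lemma \ref{variance}(a) gives
\begin{equation}\label{transfer}
b\ge p_N^2\sum_P\|E_P1_F-\alpha\|^2\ge p_N^2\alpha w.
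\end{equation}
We also see that $a+g_u\le\delta':=p_N\delta/(1-q^{-N})$, and dually $a+g_y\le\delta'$. Clearly $g_{u,y}\ge-a$.

Three tensors of rank one with sum zero have a common left or a common right factor. Hence
\[
\ip{g}{g^2}=\sum_u\ip{g_u}{g_u^2}+\sum_y\ip{g_y}{g_y^2}-\sum_{u,y}\ip{g_{u,y}}{g_{u,y}^2}\le(2\delta'-a)b.
\]
A tensor of rank two is an ordered sum of two tensors of rank one in $q(q+1)$ ways. By Cauchy--Schwarz, the part of $g^2$ of rank two therefore has norm at most $\sqrt{q(q+1)}\,b$. That of $f$ has norm at most $\sqrt{a-b}$. Adding the contributions of the ranks $0$, $1$, $2$, we find
\[
b^2/a=\ip fg^2/a\le\ip f{g^2}\le2\delta'b+b\sqrt{q(q+1)(a-b)}.
\]
Divide by $p_Nb$ and apply \eqref{transfer} on both sides.
\end{proof}

\section{A stability result}

From now on $N=2n$ and $n\ge n_0(q)$. We put
\[
Q=q^n,\quad \tau=q^{1-n},\quad K=q^n+q^{n-1},\quad \kappa=\frac{(q-1)^2}{q(q+1)}.
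\]
The \emph{size} of a set $X$ of chambers is $\sigma(X)=Q\mu(X)$. Thus $\C{x}$, the union of the first $n$ cells of $x$, has size $Q/(Q+1)<1$. We fix constants according to the following table; note that $\tau\le t^2$.
\[
\begin{array}{c|cccccc}
q&t&c&\gamma&\lambda&\eta&\theta\\\hline
2&1/256&0.164&0.0004&0.11&0.06&0.03\\
3&1/81&0.33&0.002&0.25&0.1&0.07\\
4&1/64&0.445&0.0023&0.39&0.09&0.1\\
5&1/25&0.53&0.013&0.44&0.16&0.25\\
\ge7&1/7&0.64&0.021&0.52&0.25&0.4
\end{array}
\]
Substitution shows that all rows satisfy
\begin{equation}\label{T1}
\lambda+\eta(1-\lambda)\le c\le\kappa-0.002,\qquad
\frac q{q-1}\cdot\frac\gamma\eta+\sqrt{\frac{t^2+t^4}\eta}<\theta<p,
\end{equation}
and that for $q\le5$ also
\begin{equation}\label{T2}
\gamma(c-\gamma)\ge4.1t^2,\quad\gamma\le0.4t,\quad c\ge12t,\quad(q+1)t\le0.32p.
\end{equation}

\begin{theorem}\label{stability}
For every independent set $F$ of $\Gamma$ with $\sigma(F)\ge c$ there is an element $x$ with $\sigma(F\setminus\C{x})\le\gamma$.
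\end{theorem}

We begin with some formulas. Put $\rho=1-q^{-N}$. From $\tau\le1/49$ and $q'/q\le1+\tau^2$ we get $q'/(q\rho^2)\le1.001$. We also have $q'\mu(\C{x})\le\tau$.

If $C$ is a random chamber opposite to $D$, then $C_j$ is a uniformly distributed complement of $D_{N-j}$. It contains a given point outside $D_{N-j}$ with probability $q^{j-N}$. So for the cells of an element, the value of $A1_{B_j}$ on $B_i$ is
\begin{equation}\label{cells}
\begin{cases}
0&\text{if }i+j\le N,\\
q^{j-N}=\frac q{q-1}\rho\pi_j&\text{if }i+j=N+1,\\
q^{j-N}-q^{j-1-N}=\rho\pi_j&\text{if }i+j>N+1.
\end{cases}
\end{equation}
Next let $X$ be contained in a union $B$ of cells of $x$, and put $u_X=1_X-E_x1_X$. Then $\|u_X\|^2\le\mu(X)$, and \eqref{eigen} and Lemma \ref{variance}(b) give
\begin{equation}\label{local}
\|Au_X\|^2\le\frac{q'\mu(B)+\tau^2}{Q^2}\|u_X\|^2,\qquad
|\ip{u_X}{Au_X}|\le\frac{q'\mu(B)+\tau}Q\|u_X\|^2.
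\end{equation}

\begin{lemma}\label{oneelement}
Let $F$ be independent and $x$ an element. Let $d_j$ be the density of $F$ in the cell $B_j$ of $x$, let $F_{>i}$ be the part of $F$ in the cells $B_j$ with $j>i$, and put $e_j=Q\ip{1_F}{A1_{B_j}}/(\rho\pi_j)$.
\begin{enumerate}
\item For all $j$ we have $e_j\ge\sigma(F_{>N-j})$, and
\[
d_je_j\le1.001\,\tau\Big(1+\frac{q^{2-j}}{q-1}\Big)(1-d_j),\qquad d_je_j\le2.002\,\tau.
\]
\item For $1\le j\le n$ we have $\sigma(F_{>n}\setminus F_{>N-j})\le1.001\,q^{1-j}$.
\item We have $\sigma(F\cap\C{x})\,\sigma(F\setminus\C{x})\le4.1\,\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X\subseteq F$ the function $A1_X$ vanishes on $F$, so $AE_x1_X=-Au_X$ on $F$.

(a) The first claim follows from \eqref{cells}. Let $m_j$ be the least positive value of $A1_{B_j}$, and take $X=F\cap B_j$. By \eqref{local},
\[
d_j^2m_j\ip{1_F}{A1_{B_j}}\le\|Au_X\|^2\le Q^{-2}(q'\pi_j+\tau^2)\pi_jd_j(1-d_j).
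\]
Hence $d_je_j\le(q'\pi_j+\tau^2)(1-d_j)/(Q\rho m_j)$. With $m_j\ge\rho\pi_j$ this gives the first bound, and also the second one for $j\ge2$. For $j=1$ use $m_1=\tau/Q$ and $q'\pi_1\le\tau^2$.

(b) Take $X=F_{>n}\setminus F_{>N-j}$ and $B=B_{n+1}\cup\dots\cup B_{N-j}$, so that $\mu(B)=(q^{-j}-1/Q)/\rho$. As $A$ commutes with $E_x$, formula \eqref{cells} gives
\[
\rho\mu(X)^2\le\ip{E_x1_X}{AE_x1_X}=-\ip{u_X}{Au_X}.
\]
By \eqref{local}, $\sigma(X)\le(q'\mu(B)+\tau)/\rho\le1.001\,q^{1-j}$.

(c) We may assume $\beta:=\sigma(F\cap\C{x})>0$. Choose $j\le n$ maximal such that $X=F\cap(B_j\cup\dots\cup B_n)$ has size at least $\beta/2$. Then $\beta/2<\sigma(B_1\cup\dots\cup B_j)\le q^{j-n}$, so (b) gives $\sigma(F_{>n}\setminus F_{>N-j})\le2.002\tau/\beta$. On $F_{>N-j}$ we have $|Au_X|\ge\rho\mu(X)$. So \eqref{local} gives $\rho^2\sigma(X)\sigma(F_{>N-j})\le\tau+\tau^2$, whence $\sigma(F_{>N-j})\le2.05\tau/\beta$. Now add the two bounds.
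\end{proof}

\begin{lemma}\label{sparse}
If an independent set $F$ of size $s>0$ has density at most $\delta$ in every cell of every element, then $w=W(1_F)/\mu(F)$ satisfies
\[
s-\tau\le w\le2.001\,\delta+\sqrt{(q+1)\tau s(1/p-w)}.
\]
\end{lemma}
\begin{proof}
By \eqref{eigen}, $0=\ip{1_F}{A1_F}\ge\mu(F)^2-(w+\tau)\mu(F)/Q$. This is the lower bound. The upper bound follows from Lemma \ref{levelone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Assume that $\sigma(F\setminus\C{x})>\gamma$ for all elements $x$. We shall find a subset of $F$ that contradicts Lemma \ref{sparse}. The notation is that of Lemma \ref{oneelement}.

Case 1. We have $q\ge7$.

For any element $x$, Lemma \ref{oneelement}(a) gives $d_n\sigma(F\setminus\C{x})\le0.021(1-d_n)$, so $d_n<1/2$. The cell $B_n$ makes up more than $6/7$ of $\C{x}$, so $\sigma(F\cap\C{x})\le(1+6d_n)/7$. Therefore $d_n(0.64-(1+6d_n)/7)\le0.021$. The left hand side is concave in $d_n$ and exceeds $0.021$ at $0.05$ and at $0.5$. Hence $d_n<0.05$ and $\sigma(F\cap\C{x})<0.186$. By Lemma \ref{oneelement}(b), $\sigma(F_{>N-2})\ge0.64-0.186-0.143>0.31$. Part (a) of that lemma now shows that $d_j<0.14$ for all $j\ge2$.

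To bound $d_1$, consider distinct points $P$ and $P'$. A chamber $C$ with $C_1=P$ and $P'\not\le C_{N-1}$ projects to a chamber of $V/(P+P')$, and all fibers of this map have the same cardinality. The same holds for the chambers $D$ with $D_1=P'$ and $P\not\le D_{N-1}$. Such chambers $C$ and $D$ are opposite if their images are, since $C_i+D_{N-i}$ contains $P+P'$ for $0<i<N$. Let $e$ and $e'$ be the proportions of the chambers of these two kinds that lie in $F$. Applying \eqref{eigen} to their images in $V/(P+P')$ gives $ee'\le\tau^2$. The proportion of the chambers with $C_1=P$ that satisfy $P'\le C_{N-1}$ is less than $1/q$. So one of $P$ and $P'$ has $d_1\le1/7+6\tau/7<0.161$.

Thus $d_1<0.161$ for all elements except at most one point and one hyperplane. Remove the first cells of these from $F$. Each has size $Q/[N]<0.018$, so the rest has size $s>0.604$ and all densities below $0.161$. Lemma \ref{sparse} gives $w>0.58$, but also
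\[
w\le0.323+\sqrt{\tfrac8{49}\big(w+\tfrac1{49}\big)\big(\tfrac{49}{41}-w\big)}\le0.323+0.246,
\]
a contradiction.

Case 2. We have $q\le5$.

By Lemma \ref{oneelement}(c) and \eqref{T2}, $\sigma(F\cap\C{x})\le\gamma$ for all $x$. Put $\delta=2t$. For $j>n$ we have $e_j\ge c-\gamma>11t$ and hence $d_j<\delta$.

Starting with $F$, repeat the following step as long as possible: choose a cell of some element in which the current set has density greater than $\delta$, and delete all chambers of this cell from the set. For a point $P$, let $X_P$ be the set of chambers deleted in steps that used a cell of $P$. The sets $X_P$ are disjoint, and $X_P\subseteq\C{P}$. So $m_P:=\mu(X_P)\le\gamma/Q$. The cells of $P$ that were used have total measure at most $m_P/\delta$. Put
\[
Y=\bigcup_PX_P,\quad m=\mu(Y),\quad\psi_P=E_P1_{X_P},\quad\Psi=\sum_PA\psi_P.
\]
We estimate $\ip{1_Y}\Psi$ in two ways. Every cell that was used has $d_j>\delta$, and thus $e_j\le2.002\tau/\delta$. As $Y\subseteq F$, it follows that
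\begin{equation}\label{upper}
\ip{1_Y}\Psi\le2.002\,\tau m/(\delta Q).
\end{equation}

For a lower bound write $1_{X_P}=\psi_P+u_P$. Fix a point $P'$. By \eqref{cells}, the function $A\psi_{P'}$ takes a value $\phi_i\in[0,2m_{P'}]$ on the $i$-th cell of $P'$, and its mean is $m_{P'}$. For any point $R$ let $\phi_R$ take the value $\phi_i$ on the $i$-th cell of $R$. Then $\sum_R\phi_R$ is the constant $[N]m_{P'}$. Since $G_P$ is transitive on the points other than $P$, we get for $P\ne P'$ that
\[
E_PA\psi_{P'}=\frac{[N]m_{P'}-\phi_P}{[N]-1}\ge0.999\,m_{P'}.
\]
Hence $\sum_P\ip{\psi_P}\Psi\ge0.999\,m(m-\gamma/Q)$.

The function $h=\sum_P\psi_P-m$ lies in $L_1$, and $\|h\|^2=\sum_P\ip{\psi_P}{E_Ph}$. As $\sum_P\|\psi_P\|^2\le m$, Cauchy--Schwarz and Lemma \ref{variance}(a) give $\|h\|^2\le m[N]/([N]-1)$. Now $\Psi-m=Ah\in L_1$ has norm $\|h\|/Q$, and $W(u_P)\le q'm_P^2/\delta$ by Lemma \ref{variance}(b). Therefore
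\[
\sum_P|\ip{u_P}\Psi|\le\frac mQ\sqrt{1.001\,qm/\delta}.
\]
Write $\sigma(Y)=yt$. Comparing the last two estimates with \eqref{upper}, and using $\tau\le t^2$ and $\gamma\le0.4t$, we obtain
\[
0.999(y-0.4)\le\sqrt{0.501\,y}+1.001.
\]
So $y<3$. Dually, the chambers deleted with cells of hyperplanes have total size less than $3t$. The final set thus has size $zt$ with $z>6$, and all its densities are at most $2t$. Lemma \ref{sparse} and \eqref{T2} give $z\le4.05+\sqrt{0.32z}$, which is false for $z>6$.
\end{proof}

\section{Coverings by points and hyperplanes}

Blokhuis, Brouwer and Sz\H onyi \cite{BBS} showed that $K$ elements are needed to cover all $n$-spaces, and the smallest coverings were characterized in \cite{ADD}. We need quantitative forms of these facts. The count in (a) below builds on the argument of \cite{BBS}. Part (c) is the known characterization, for which we include a short proof.

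\begin{lemma}\label{cover}
Let $\cS$ be a set of $s=K-\epsilon$ elements, where $\epsilon\ge0$. Let $Z$ be the set of chambers that lie in no $\C{x}$ with $x\in\cS$.
\begin{enumerate}
\item We have $\sigma(Z)\ge\kappa\epsilon$.
\item If $Z\ne\emptyset$, then $\sigma(Z)>0.9/Q$.
\item If $Z=\emptyset$, then $\cS$ is a standard set.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cS$ consist of a set $\cP$ of $a$ points and of $b$ hyperplanes. Call an $n$-space \emph{free} if it is incident with no member of $\cS$, and \emph{private} for $x\in\cS$ if $x$ is the only member incident with it. Let $Z_x$ be the set of chambers whose $n$-space is private for $x$. Two $n$-spaces have \emph{distance} $d$ if they meet in dimension $n-d$, and they are \emph{neighbors} if $d=1$.

(a) Let $R$ be an $(n-1)$-space that contains no point of $\cP$, and let $r(R)$ be the number of hyperplanes of $\cS$ on $R$. These cover at most $r(R)q^{n-1}+[n-1]$ of the $[n+1]$ points of $V/R$, with equality only if $r(R)\ge1$ and they belong to a pencil. So the number of free $n$-spaces on $R$ is at least
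\begin{equation}\label{free}
K-a-r(R)q^{n-1}.
\end{equation}
Let $U$ be private for $P\in\cP$, and let $R$ run through the $q^{n-1}$ complements of $P$ in $U$. Each hyperplane of $\cS$ contains at most one of them, so $\sum r(R)\le b$. By \eqref{free}, $U$ has at least $q^{n-1}\epsilon$ free neighbors. A free space has $[n]$ neighbors on $P$. Hence $\sigma(Z)\ge(1-1/q)\epsilon\,\sigma(Z_x)$ for the points $x\in\cS$, and dually for the hyperplanes.

Every chamber outside $Z$ and the sets $Z_x$ is covered at least twice, so $\sum_x\sigma(Z_x)\ge2Q-2\sigma(Z)-s$. Summing the previous inequality over $x\in\cS$ therefore gives
\[
\sigma(Z)\ge\Big(1-\frac1q\Big)\epsilon\,\frac{2Q-s}{s+2\epsilon}=\Big(1-\frac1q\Big)\epsilon\,\frac{2Q-K+\epsilon}{K+\epsilon}\ge\kappa\epsilon.
\]

(b) Fix a free space $U_0$, and let $z_d$ be the number of free spaces at distance $d$ from it. Let $U$ be one of them, where $d\le n-3$. It has $q^{2d+1}[n-d]^2$ neighbors at distance $d+1$ from $U_0$. Such a neighbor meets $U$ in one of the $q^d[n-d]$ hyperplanes of $U$ that do not contain $U\cap U_0$. So each point of $\cS$, and dually each hyperplane, is incident with at most $q^d[n-d]$ of these neighbors. A space at distance $d+1$ has $[d+1]^2$ neighbors at distance $d$. Hence
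\[
z_{d+1}[d+1]^2\ge z_d\,q^d[n-d]\big(q^{d+1}[n-d]-K\big)=z_d\,q^{2d+1}[n-d][n-2-d].
\]
In terms of Gaussian coefficients this gives $z_d\ge q^{d^2}\gauss nd\gauss{n-2}d$ for $d\le n-2$. These numbers add up to $\gauss{2n-2}{n-2}$. Thus
\[
\sigma(Z)\ge\frac{Q[n][n-1]}{[2n][2n-1]}>\frac{1-\tau}{Q+1}>\frac{0.9}Q.
\]

(c) By (a) we have $s=K$, and every member of $\cS$ has a private space. The dual of a standard set is standard, so we may assume $a\ge b$. Put $r=b/q^{n-1}$. Call an $(n-1)$-space $R$ \emph{tight} if it contains no point of $\cP$ and $r(R)=r$. Equality holds in the count in (a). So if $U$ is private for $P\in\cP$, then all complements of $P$ in $U$ are tight, and no hyperplane of $\cS$ contains $P$. In particular $r$ is an integer, and $a\ge2q^{n-1}>[n]$.

For a tight space $R$ the bound \eqref{free} is attained. So $r\ge1$, the $r$ hyperplanes on $R$ belong to a pencil, and $\cP$ projects bijectively onto the set of points of $V/R$ that they miss. Hence $R+P$ is private for each $P\in\cP$.

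Let $S$ be the span of $\cP$. We claim that tight spaces meet $S$ trivially. Otherwise choose a tight $R$ and $0\ne v=v_1+\dots+v_\ell\in R$ with $\langle v_i\rangle\in\cP$ and $\ell$ minimal. Then $v-v_1\notin\langle v_1\rangle$, so $v-v_1$ lies in a complement of $\langle v_1\rangle$ in $R+\langle v_1\rangle$. This complement is tight, contradicting the choice of $\ell$.

As $a>[n]$, it follows that $V=R\oplus S$ for tight $R$. Thus $\cP$ consists of the points of the $(n+1)$-space $S$ outside $r$ subspaces $U_1,\dots,U_r$ of dimension $n$ on a common $(n-1)$-space $T$. Every hyperplane of $\cS$ misses $\cP$, so it meets $S$ in some $U_i$. There are exactly $rq^{n-1}=b$ such hyperplanes, so $\cS$ is standard.
\end{proof}

\section{The chromatic number}

We first show that an independent set close to $\C{x}$ loses more chambers inside $\C{x}$ than it gains outside. The losses will be counted only in a prescribed subset $X$ of $\C{x}$. By \eqref{cells} we have $A1_{\C{x}}=1/Q$ outside $\C{x}$. We call a chamber outside $\C{x}$ \emph{bad} for $X$ if $A1_X<\theta/Q$ at this chamber. This means that $X$ contains less than the proportion $\theta$ of the chambers of $\C{x}$ opposite to it.

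\begin{lemma}\label{exchange}
Let $F$ be independent with $\sigma(F\setminus\C{x})\le\gamma$, and let $X\subseteq\C{x}$. If $Y\subseteq F\setminus\C{x}$ is non-empty and contains no chamber that is bad for $X$, then $\sigma(Y)<\eta\,\sigma(X\setminus F)$.
\end{lemma}
\begin{proof}
Put $X'=X\setminus F$. As $F$ is independent, $\ip{1_Y}{A1_{X'}}=\ip{1_Y}{A1_X}\ge\theta\mu(Y)/Q$. By \eqref{cells} we have $AE_x1_{X'}\le\frac q{q-1}\mu(X')$, and by \eqref{local} we have $\|Au_{X'}\|^2\le(\tau+\tau^2)\mu(X')/Q^2$. Hence
\[
\theta\le\frac q{q-1}\sigma(X')+\sqrt{(\tau+\tau^2)\sigma(X')/\sigma(Y)}.
\]
If $\eta\sigma(X')\le\sigma(Y)$, then $\sigma(X')\le\gamma/\eta$ and this contradicts \eqref{T1}.
\end{proof}

\begin{lemma}\label{bad}
Let $X\subseteq\C{x}$ have size at least $\lambda$, and suppose that membership in $X$ depends only on the $n$-space of a chamber. For $q\ge4$ no chamber is bad for $X$. For $q\le3$ the bad chambers form a set of size less than $0.6/Q^2$.
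\end{lemma}
\begin{proof}
Let $x$ be a point. In the $(2n-1)$-space $V/x$, the set $X$ defines a family $\cal X$ that contains a proportion $\beta\ge\lambda$ of all $(n-1)$-spaces. Call an $n$-space of $V/x$ bad if less than the proportion $\theta$ of its complements lie in $\cal X$. A chamber $D\notin\C{x}$ is bad exactly when $(D_n+x)/x$ is bad. So if $\nu$ is the proportion of bad $n$-spaces of $V/x$, then the bad chambers have size at most $Q\nu$.

The complements of an $n$-space form the proportion $q^{n(n-1)}/\gauss{2n-1}{n-1}>p$ of all $(n-1)$-spaces. For $q\ge4$ the table gives $1-(1-\lambda)/p\ge\theta$, so $\nu=0$.

Let $q\le3$ and assume $\nu\ge0.6/Q^3$. We apply Section 2 to $V/x$. Let $f$ be the characteristic function of its chambers with $(n-1)$-space in $\cal X$, and $g$ that of its chambers with a bad $n$-space. Then $\ip f{Ag}\le\theta\nu$, so \eqref{eigen} gives
\[
(\beta-\theta)^2\nu^2\le\|f-\beta\|^2\|Ag-\nu\|^2\le\beta(1-\beta)\Big(\frac q{Q^2}W(g)+\frac{q^4}{Q^4}\nu\Big).
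\]
In a cell of an element of $V/x$, the $n$-space is uniformly distributed either over the $n$-spaces incident with that element or over those not incident with it. Both classes have proportion at least $1/(2Q)$. So Lemma \ref{levelone} applies to $g$ with $\delta=2Q\nu$, and yields $W(g)/\nu\le5Q\nu+\sqrt{q(q+1)\nu/p}$. It follows that
\[
\frac{(\lambda-\theta)^2}{\lambda(1-\lambda)}\le\frac{5q+q^4/0.6}Q+q\sqrt{\frac{q(q+1)}{0.6\,pQ}}.
\]
For $q=2$ and $Q\ge2^{17}$, the left hand side exceeds $0.06$ and the right hand side is below $0.04$. For $q=3$ and $Q\ge3^9$, the corresponding numbers are $0.17$ and $0.14$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Example \ref{standard} we have $\chi(\Gamma)\le K$. Consider any partition of the chambers into independent sets $F_1,\dots,F_k$ with $k\le K$. Let $J$ be the set of indices $i$ with $\sigma(F_i)\ge c$. For $i\in J$, Theorem \ref{stability} provides an element $x_i$ such that $O_i=F_i\setminus\C{x_i}$ has size at most $\gamma$.

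For $I\subseteq J$ let $Z(I)$ be the set of chambers in no $\C{x_i}$ with $i\in I$. Choose $I$ such that $\sigma(Z(I))+\lambda|I|$ is minimal, and put $Z=Z(I)$. For $i\in I$ let $Z_i=Z(I\setminus\{i\})\cap\C{x_i}$. The sets $Z$ and $Z_i$ are pairwise disjoint, and minimality gives
\[
\sigma(Z_i)\ge\lambda\quad(i\in I),\qquad\sigma(Z\cap\C{x_i})\le\lambda\quad(i\in J\setminus I).
\]
In particular the $x_i$ with $i\in I$ are distinct. They form a set $\cS$ of $K-\epsilon$ elements, where $\epsilon\ge k-|I|\ge0$. Define the weight of a set $X$ of chambers by
\[
\omega(X)=\sigma(X\cap Z)+\eta\sum_{i\in I}\sigma(X\cap Z_i).
\]
We bound the weight of each color class.

If $i\notin J$, then $\omega(F_i)\le\sigma(F_i)<c$.

If $i\in J\setminus I$, then Lemma \ref{exchange} with $X=\C{x_i}$ gives $\sigma(O_i)\le\eta\sigma(\C{x_i}\setminus F_i)$. By \eqref{T1},
\[
\omega(F_i)\le(1-\eta)\lambda+\eta\sigma(F_i\cap\C{x_i})+\sigma(O_i)\le(1-\eta)\lambda+\eta\le c.
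\]

If $i\in I$, let $D_i$ be the set of chambers that are bad for $Z_i$. Lemma \ref{exchange} gives $\sigma(O_i\setminus D_i)\le\eta\sigma(Z_i\setminus F_i)$. Hence
\[
\omega(F_i)\le\eta\sigma(F_i\cap Z_i)+\sigma(O_i)\le\eta\sigma(Z_i)+\sigma(D_i).
\]

The weights of all classes add up to $\sigma(Z)+\eta\sum_{i\in I}\sigma(Z_i)$. With $\Delta=\sum_{i\in I}\sigma(D_i)$, these bounds and Lemma \ref{cover}(a) show that
\[
\kappa\epsilon\le\sigma(Z)\le c\epsilon+\Delta.
\]
By Lemma \ref{bad}, $\Delta=0$ for $q\ge4$, and $\Delta\le0.6K/Q^2\le0.9/Q<0.002$ for $q\le3$. As $\kappa-c\ge0.002$ and $\epsilon$ is an integer, we get $\epsilon=0$. Thus $k=|I|=K$, which proves (a).

Now $\sigma(Z)\le\Delta\le0.9/Q$. By Lemma \ref{cover}(b) and (c), $Z$ is empty and $\cS$ is a standard set, built on subspaces $T<S$. We claim that all $D_i$ are empty. By duality we may assume that $x_i$ is a point $P$. No hyperplane of $\cS$ contains $P$, so $Z_i$ contains all chambers $C$ with $C_n\cap S=P$. In $V/P$ their $n$-spaces become the complements of $U'=S/P$. Let $U$ be any $n$-space of $V/P$. Projection onto $U$ along a random complement of $U$ induces a uniformly distributed linear map $U'/(U\cap U')\to U/(U\cap U')$. The complement is also a complement of $U'$ exactly when this map is invertible. This has probability greater than $p>\theta$, which proves the claim.

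Lemma \ref{exchange} now gives $\sigma(O_i)\le\eta\sigma(Z_i\setminus F_i)$ for all $i$. The sets $Z_i\setminus F_i$ are disjoint and lie in the union of the sets $O_j$. Hence $\sum_i\sigma(O_i)\le\eta\sum_j\sigma(O_j)$. Since $\eta<1$, all $O_i$ are empty. So $F_i\subseteq\C{x_i}$ for all $i$, which proves (b).
\end{proof}

\textsc{Remark}. Consider the flags of $V$ of any fixed type that contains $n$, adjacent when they are in general position. Forgetting subspaces gives surjective homomorphisms from $\Gamma$ to this graph and from this graph to $qK_{2n:n}$. Hence both parts of Theorem \ref{main} hold for all these generalized Kneser graphs as well.

\end{document}
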